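\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nul}{\operatorname{Nul}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\g}{\gamma}
\newcommand{\bg}{{\bar\gamma}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Index and nullity of the Costa-Hoffman-Meeks surfaces]
{A short computation of the index and the nullity of the
Costa-Hoffman-Meeks surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of S. Nayatani and F. Morabito that
the Gauss map of the Costa-Hoffman-Meeks surface of genus $g\geqslant1$
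has index $2g+3$ and nullity $4$. A Bochner identity bounds the sum of the
two numbers from above. The rotations about the vertical axis provide the
matching lower bounds. All genera are treated at once, with no special
functions and no numerical estimates.
\end{abstract}

\maketitle

\section*{Introduction}

The Gauss map of a complete oriented minimal surface $M\subset\R^3$ of
finite total curvature extends to a holomorphic map $G:\Sigma\to S^2$ on a
compact Riemann surface. By the work of D. Fischer-Colbrie \cite{F} (see
also \cite{MR}), the Morse index of $M$ and the dimension of its space of
bounded Jacobi functions depend only on $G$. They are the index $\Ind(G)$
and the nullity $\Nul(G)$.

For the Costa-Hoffman-Meeks surface $M_g$ of genus $g$, these numbers were
found by S. Nayatani for $g=1$ in \cite{N2} and for
$2\leqslant g\leqslant37$ in \cite{N1}. He placed $G$ in a one parameter
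family of maps, and represented their Jacobi functions by meromorphic
differentials, following N. Ejiri and M. Kotani \cite{EK} and S. Montiel
and A. Ros \cite{MR}. He then solved the resulting period equations in
terms of the Gamma function, and followed the eigenvalues through the
parameters at which the nullity jumps. For $g\geqslant38$ further jumps
occur. F. Morabito \cite{Mo} completed the computation by locating them,
through a series of estimates on the Gamma and digamma functions. His
result removes the restriction on the genus in the gluing construction of
L. Hauswirth and F. Pacard \cite{HP}. Recently E. Matinpour \cite{Ma}
treated the deformations of the Costa surface, again by period equations
and starting from Nayatani's value of the index.

The proof given here needs neither the period equations of the Jacobi
functions nor a deformation of $G$. We split the functions on $\Sigma$
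according to the characters of the cyclic symmetry group of order $2g+2$.
A Bochner identity shows that the low eigenfunctions are controlled by
some antiholomorphic Taylor coefficients at the ramification points of
$G$. For each character the symmetry leaves only one such coefficient,
except for a single character where it leaves two. This gives
$\Ind(G)+\Nul(G)\leqslant2g+7$. We then write down enough test functions
to obtain $\Ind(G)\geqslant2g+3$ and $\Nul(G)\geqslant4$.

Several of the tools are known. The Bochner formula for the complex
gradient on a spherical surface with conical points was used by F. Luo and
G. Tian \cite{LT} and by R. Mazzeo and X. Zhu \cite{MZ}. Our Lemma
\ref{bochner} is a version of Theorem 3 and Proposition 2 of B. Xu and
X. Zhu \cite{XZ}. General upper bounds for the sum of the index and the
nullity are due to N. Ejiri and M. Micallef \cite{EM}. M. Karpukhin and
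M. B. Schulz \cite{KS} made that method equivariant, and obtained exact
values for surfaces in the ball and in $S^3$ with a strategy similar to
ours. The use of the nodal domains of a rotational Jacobi function is due
to J. Choe \cite{C}. The exchange of Dirichlet and Neumann conditions by
conjugate Jacobi functions appears in the work of C. Cos\'in and A. Ros
\cite{CR}. What we add is the count of Section \ref{upper} and the test
function of Lemma \ref{triangle}. The only result about $M_g$ that we
quote is its existence.

The statements to be proved are the following.

\begin{theorem}\label{index}
The Gauss map of $M_g$ has index $2g+3$ for every $g\geqslant1$.
\end{theorem}

\begin{theorem}\label{nullity}
For every $g\geqslant1$, the bounded Jacobi functions of $M_g$ form a
space of dimension $4$. It is generated by the translations and by the
rotations about the vertical axis.
\end{theorem}

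\begin{corollary}\label{nondeg}
Every $M_g$ is non degenerate in the sense of J. P\'erez and A. Ros
\cite{PR}.
\end{corollary}

\section{Preliminaries}

\subsection{The index and the nullity of a holomorphic map}
Let $G=(G_1,G_2,G_3):\Sigma\to S^2$ be a non constant holomorphic map on a
compact Riemann surface, and let $\g$ be its stereographic projection. We
set
$$D=1+|\g|^2,\qquad \nu=G_1+iG_2=\frac{2\g}{D},\qquad
\text{so that}\quad G_3=1-\frac2D .$$
Let $d\sigma$ and $\Delta$ be the area element and the Laplacian of the
pulled back metric $4D^{-2}|d\g|^2$. In a holomorphic coordinate $\xi$,
\begin{equation}\label{laplacian}
u_{\xi\bar\xi}=D^{-2}|\g_\xi|^2\,\Delta u .
\end{equation}
In particular $\Delta u=D^2u_{\g\bg}$ wherever $\g$ is a coordinate. The
metric keeps its form when $\g$ is replaced by $1/\g$.

We work with complex valued functions, which does not affect the
dimensions below. On the Sobolev space $H^1(\Sigma)$ we consider the
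Hermitian form
$$I(u,v)=\int_\Sigma\big(\langle\nabla u,\nabla\bar v\rangle
-2u\bar v\big)\,d\sigma,\qquad I(u)=I(u,u).$$
The problem $\Delta u+\mu u=0$, $u\in H^1(\Sigma)$, has discrete spectrum,
and $\mu=0$ is a simple eigenvalue. By \eqref{laplacian} the
eigenfunctions are real analytic on all of $\Sigma$.

The index $\Ind(G)$ is the largest dimension of a subspace on which $I$ is
negative definite. Equivalently, it is the number of eigenvalues $\mu<2$.
The nullity $\Nul(G)$ is the multiplicity of $\mu=2$. The corresponding
eigenspace contains the three dimensional space $L(G)$ spanned by
$\nu,\bar\nu,G_3$. When $G$ is the extended Gauss map of a minimal
surface, this eigenspace consists of the bounded Jacobi functions of the
surface (see \cite{F,MR}).

\subsection{The Costa-Hoffman-Meeks surfaces}
From now on $n=g+1\geqslant2$, and $\Sigma$ is the compact Riemann surface
of
$$w^n=z^{n-1}(z^2-1).$$
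The function $z$ is a cyclic covering of degree $n$. It is totally
ramified at the points $Q_0,P_\pm,P_\infty$ lying over $0,\pm1,\infty$,
and unramified elsewhere. We put $\zeta=z/w$ and $\eta=dz/(z^2-1)$. All
the zeros and poles of $z,w,\zeta,\eta$ are at these four points, with the
following orders:
$$
\begin{array}{c|cccc}
 & z & w & \zeta & \eta\\ \hline
Q_0 & n & n-1 & 1 & n-1\\
P_\pm & 0 & 1 & -1 & -1\\
P_\infty & -n & -n-1 & 1 & n-1
\end{array}
$$
Thus $\zeta$ is a coordinate both at $Q_0$ and at $P_\infty$, and $w$ is a
coordinate at $P_\pm$.

\begin{theorem}[D. Hoffman and W. H. Meeks \cite{HM}]\label{existence}
There is $t>0$ such that, with $\g=tw$, the map
$$X=\re\int_{Q_0}\big(\g^{-1}-\g,\ i(\g^{-1}+\g),\ 2\big)\,\eta$$
is single valued on $\Sigma\setminus\{P_+,P_-,P_\infty\}$ and is a proper
minimal embedding. Its image is $M_g$.
\end{theorem}

In \cite{HM} the Gauss map is written $c/w$, which gives the same surface
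up to a similarity. We will not need the value of $t$. In what follows $G$
is the Gauss map of $X$, whose stereographic projection is $\g=tw$.

Let $\e=e^{i\pi/n}$. The maps
$$\lambda(z,w)=(-z,\e^{n-1}w),\qquad \kappa(z,w)=(\bar z,\bar w)$$
are isometries of the pulled back metric, so they preserve $I$. We have
$\zeta\circ\lambda=\e\zeta$, and $\lambda$ has order $2n$. It fixes $Q_0$
and $P_\infty$ and exchanges $P_+$ and $P_-$. Its square
$(z,w)\mapsto(z,\e^{-2}w)$ generates the deck group of $z$.

A function $u$ has \emph{weight} $k\in\Z/2n\Z$ if $u\circ\lambda=\e^ku$.
The functions $\zeta,w,z$ have weights $1,n-1,n$, and $\nu,\bar\nu,G_3$
have weights $n-1,n+1,0$. The space $H^1(\Sigma)$ and each eigenspace are
direct sums of their subspaces of fixed weight. Functions of different
weights are orthogonal for $I$.

Finally,
$$\frac{dw}{w}=\frac{(n+1)z^2-(n-1)}{n\,z\,(z^2-1)}\,dz .$$
So $G$ has local degree $n-1$ at $Q_0$ and $n+1$ at $P_\infty$. It has
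local degree $2$ on the set $R=\{z^2=\frac{n-1}{n+1}\}$, and it is
unramified elsewhere. The $2n$ points of $R$ form a single orbit of
$\lambda$.

\section{The upper bound for the sum of the index and the nullity}
\label{upper}

Let $E$ be the span of the eigenfunctions with $0<\mu\leqslant2$, so that
$$\dim E=\Ind(G)+\Nul(G)-1 .$$
We call $u\in E$ \emph{admissible} if, at each point where $G$ has local
degree $m\geqslant2$, the Taylor series of $u$ contains none of the
monomials $\bar\xi,\ldots,\bar\xi^{\,m-1}$. Here $\xi$ is a holomorphic
coordinate centered at the point, and the condition does not depend on its
choice.

\begin{lemma}\label{bochner}
Let $u\in E$ be admissible. Then $V=D^2u_\bg$ is holomorphic on
$\Sigma\setminus\{P_\infty\}$, the function $V/\g^2$ is holomorphic at
$P_\infty$, and
\begin{equation}\label{recover}
-2u=\frac{dV}{d\g}-\frac{2\bg}{D}\,V .
\end{equation}
\end{lemma}

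\begin{proof}
We first check that $V$ is smooth. At a point $p\neq P_\infty$ of local
degree $m$, choose $\xi$ with $\g-\g(p)=\xi^m$. Since $\Delta u\in E$ is
real analytic, \eqref{laplacian} shows that the Taylor series of
$u_{\xi\bar\xi}$ is divisible by $\bar\xi^{\,m-1}$. Hence that of $u$
contains no monomial $\xi^i\bar\xi^{\,j}$ with $i\geqslant1$ and
$1\leqslant j\leqslant m-1$. Admissibility excludes these monomials for
$i=0$ too. Therefore $u_\bg=u_{\bar\xi}/(m\bar\xi^{\,m-1})$ is real
analytic at $p$.

Replacing $\g$ by $1/\g$ changes $V$ into $-V/\g^2$. By the same argument
this function is smooth at $P_\infty$. The $1$-form
$$\beta=D^{-2}\,\bar V\,\bar\partial V$$
is unchanged by this replacement, so it is smooth on all of $\Sigma$.

Where $\g$ is a coordinate we have
$D^{-2}V_\bg=u_{\bg\bg}+2\g D^{-1}u_\bg$. We differentiate this, using
$u_{\g\bg}=D^{-2}\Delta u$ and $(\g/D)_\g=D^{-2}$:
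$$(D^{-2}V_\bg)_\g=(D^{-2}\Delta u)_\bg+2\g D^{-3}\Delta u+2D^{-2}u_\bg
=D^{-2}(\Delta u+2u)_\bg .$$
It follows that
$$d\beta=\Big(D^{-2}|V_\bg|^2+(\Delta u+2u)_\bg\,\overline{u_\bg}\Big)\,
d\g\wedge d\bg .$$
We apply Stokes' theorem to $\beta$ and to the smooth form
$(\Delta u+2u)\,\partial\bar u$. If $u=\sum u_\mu$ is the decomposition
into eigenfunctions, we obtain
$$\int_\Sigma|V_\bg|^2\,d\sigma
=\int_\Sigma(\Delta u+2u)\,\Delta\bar u\,d\sigma
=\sum_{0<\mu\leqslant2}\mu(\mu-2)\int_\Sigma|u_\mu|^2\,d\sigma .$$
The left side is non negative and each term on the right is non positive.
So $V_\bg=0$ and $u=u_2$. Then $-2u=\Delta u=D^2(D^{-2}V)_\g$, which is
\eqref{recover}.
\end{proof}

\begin{lemma}\label{linear}
An admissible function of weight $k$, with $0\leqslant k\leqslant n$,
belongs to $L(G)$.
\end{lemma}

\begin{proof}
Let $u$ be such a function and let $V$ be as in Lemma \ref{bochner}. Then
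$V$ has weight $k+n-1$, so the meromorphic function $f=V/w$ has weight
$k$. Its only possible poles are $Q_0$, $P_\pm$ and $P_\infty$, of orders
at most $n-1$, $1$ and $n+1$ respectively.

The Laurent series of $f$ in $\zeta$ at $Q_0$ and at $P_\infty$ contain
only exponents congruent to $k$ modulo $2n$. The largest negative one is
$k-2n\leqslant-n$. So $f$ is holomorphic at $Q_0$. It can have a pole at
$P_\infty$ only if $k=n-1$ or $k=n$, and we remove this pole by
subtracting a multiple of $w$ or of $z$ respectively.

The function $f/\zeta$ is holomorphic at $P_\pm$ and has weight $k-1$. As
$\lambda^2$ fixes $P_\pm$, it vanishes at these points unless $k=1$. If
$k=1$, it takes the same value at both, and we remove the two poles of $f$
by subtracting a multiple of $\zeta$.

What remains of $f$ is constant. Consequently
$$V=c_0w+c_1w^2+c_2zw+c_3z,$$
where $c_2=0$ unless $k=n$, and $c_3=0$ unless $k=1$. By \eqref{recover},
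$dV/d\g$ is bounded near $R$. So at a point of $R$, where $dw=0$, we have
$$0=dV=(c_2w+c_3)\,dz .$$
There $w\neq0$ and $dz\neq0$. Since at most one of $c_2,c_3$ is non zero,
both vanish. Thus $V$ is a combination of $\g$ and $\g^2$, and
\eqref{recover} shows that $u$ is a combination of $G_3$ and $\nu$.
\end{proof}

\begin{proposition}\label{upperbound}
$\Ind(G)+\Nul(G)\leqslant2n+5$.
\end{proposition}

\begin{proof}
Let $E_k$ and $L_k$ be the subspaces of weight $k$ of $E$ and $L(G)$.
Suppose that $0\leqslant k\leqslant n$. We count the linear conditions
which make $u\in E_k$ admissible.

On $R$ we need $\bar\partial u=0$. This is one condition, because $R$ is a
single orbit. At $Q_0$ and $P_\infty$ the monomials to be excluded are
among the $\bar\zeta^{\,j}$ with $1\leqslant j\leqslant n$. Such a
monomial can occur in $u$ only if $j+k\equiv0$ modulo $2n$, that is, only
if $j=k=n$. This gives no condition at $Q_0$, where $j\leqslant n-2$, and
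one condition at $P_\infty$ when $k=n$.

By Lemma \ref{linear} we conclude that
$$\dim E_k\leqslant\dim L_k+1\quad(0\leqslant k<n),\qquad
\dim E_n\leqslant\dim L_n+2 .$$
Complex conjugation exchanges the weights $k$ and $-k$, so the first
inequality holds for all the $2n-1$ weights $k\neq n$. Summing, we get
$\dim E\leqslant3+(2n-1)+2=2n+4$.
\end{proof}

\section{The lower bounds}\label{lower}

\subsection{The Jacobi function of the rotations}
The horizontal part $Y=X_1+iX_2$ of the embedding satisfies
$$dY=\overline{\g^{-1}\eta}-\g\eta,\qquad Y(Q_0)=0 .$$
The form $\g^{-1}\eta$ has double poles at $P_\pm$, the form $\g\eta$ has
a double pole at $P_\infty$, and they have no other poles. Their residues
vanish because $Y$ is single valued. So on a simply connected open subset
of $\Sigma$ we can choose meromorphic functions $A,B$ with
$$dA=\g^{-1}\eta,\qquad dB=\g\eta .$$
We set
\begin{equation}\label{F}
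F=A\nu+B\bar\nu=2\,\frac{\g A+\bg B}{1+|\g|^2}
=2\,\frac{A/\bg+B/\g}{1+|\g|^{-2}} .
\end{equation}
The poles of $A$ are simple and lie at zeros of $\g$. The pole of $B$ is
simple and lies at the pole of $\g$. Hence $F$ is smooth, also at the
ends. Since $D^2\nu_\bg=-2\g^2$, $D^2(\bar\nu)_\bg=2$ and $dB=\g^2dA$, we
have
$$\Delta F+2F=D^2\big(A_\g\,\nu_\bg+B_\g\,(\bar\nu)_\bg\big)=0 .$$

The normal component of the rotation field about the vertical axis is
$$\phi=X_1G_2-X_2G_1=\im(\bar Y\nu).$$

\begin{lemma}\label{rotation}
The function $\phi$ extends to an eigenfunction on $\Sigma$ with $\mu=2$
and weight $n$. It vanishes wherever $z\in\R\cup\{\infty\}$. Moreover
$\Nul(G)\geqslant4$.
\end{lemma}

\begin{proof}
Near any point we can choose $A,B$ with $\bar A-B=Y$, and then
$\phi=\im F$. So $\phi$ is smooth on $\Sigma$ and $\Delta\phi+2\phi=0$. It
is not identically zero, because $M_g$ has three ends and so is not a
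surface of revolution.

From $\lambda^*\eta=-\eta$, $\kappa^*\eta=\bar\eta$ and $Y(Q_0)=0$ we get
\begin{equation}\label{symY}
Y\circ\lambda=\e^{-1}Y,\qquad Y\circ\kappa=\bar Y .
\end{equation}
Hence $\phi\circ\lambda=-\phi$ and $\phi\circ\kappa=-\phi$. If
$z(p)\in\R\cup\{\infty\}$, then $\kappa(p)=\lambda^{2j}(p)$ for some $j$.
This gives $-\phi(p)=\phi(p)$, so $\phi(p)=0$. Finally $\phi\notin L(G)$,
since the weight $n$ does not occur in $L(G)$.
\end{proof}

\begin{lemma}\label{wedges}
For each weight $k\neq n$ there is $u\in H^1(\Sigma)$ of weight $k$ with
$I(u)<0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a component of $\{\im z>0\}$. The sets $\lambda^j\Omega$,
$j\in\Z/2n\Z$, are the $2n$ components of
$\{z\notin\R\cup\{\infty\}\}$, and $\phi$ vanishes on their boundaries. So
the function $\phi_k$ equal to $(-\e^k)^j\phi$ on $\lambda^j\Omega$ is
Lipschitz. It has weight $k$, and $I(\phi_k)=I(\phi)=0$.

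Suppose that $I$ is non negative on the functions of weight $k$. Then
$\phi_k$ is orthogonal for $I$ to all of them, and hence to all of
$H^1(\Sigma)$. So $\phi_k$ is an eigenfunction, and it is real analytic.
As it equals $\phi$ on $\Omega$, it equals $\phi$ everywhere. This forces
$k=n$.
\end{proof}

\subsection{The weights $0$ and $n$}
Let $T\subset\Sigma$ be the triangle which $z$ maps homeomorphically onto
the closed first quadrant, including $\infty$, and on which $w>0$ for
$z>1$. Its vertices are $Q_0,P_+,P_\infty$. Away from them we write
$\g=e^{x+i\theta}$, so that
$$\nu=e^{i\theta}\sech x,\qquad G_3=\tanh x,\qquad
n\theta=(n-1)\arg z+\arg(z^2-1).$$
The angle $\theta$ is constant on each side of $T$:
$$
\begin{array}{lll}
\theta=\pi/n & \text{on } \ell_1=\{0\leqslant z\leqslant1\},
 & \text{from } Q_0\text{ to }P_+,\\
\theta=0 & \text{on } \ell_2=\{1\leqslant z\leqslant\infty\},
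 & \text{from } P_+\text{ to }P_\infty,\\
\theta=\alpha & \text{on } \ell_3=\{z=iy,\ 0\leqslant y\leqslant\infty\},
 & \text{from } P_\infty\text{ to }Q_0,
\end{array}
$$
where
\begin{equation}\label{alpha}
2\alpha=\pi+\pi/n .
\end{equation}
On $\ell_3$ we have $|w|^n=y^{n-1}(1+y^2)$, so $x\in\R$ is a parameter for
the interior of this side.

Let $I_T$ be the form $I$ with the integral restricted to $T$. If $f,u$
are real and smooth on $T$, and $\Delta u+2u=0$, Green's formula gives
\begin{equation}\label{green}
I_T(f,u)=\int_{\partial T}f\,{*du}=-\int_{\partial T}f\,u_\theta\,dx ,
\end{equation}
with the sides oriented as above.

The function $\psi=\sin(\alpha-\theta)\sech x$ belongs to $L(G)$ and
vanishes on $\ell_3$. On each side,
$-\psi\psi_\theta\,dx=\frac12\sin(2\alpha-2\theta)\,dG_3$. Since $G_3=-1$
at $Q_0$ and at $P_+$, and $G_3=1$ at $P_\infty$, only $\ell_2$
contributes to \eqref{green}. We find
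\begin{equation}\label{psi}
I_T(\psi)=\sin2\alpha=-\sin(\pi/n)<0 .
\end{equation}

The last test function is a conjugate of $\phi$.

\begin{lemma}\label{triangle}
There is a smooth real function $v$ on $T$, with $\Delta v+2v=0$, such
that
\begin{enumerate}
\item its normal derivative vanishes on $\ell_1\cup\ell_2$,
\item $I_T(v)=0$,
\item its normal derivative does not vanish identically on $\ell_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $A$ and $B$ on a simply connected neighbourhood of $T$ so that
their Laurent series in $w$ at $P_+$ have no constant term. We take
$v=\re F$, with $F$ given by \eqref{F}.

Near $P_+$, the function $z$ is a power series in $w^n$ with real
coefficients, and $\eta$ is such a series times $dw/w$. Integrating term
by term, we see that $\g A$ and $B/\g$ are also such series. This has two
consequences.

First, $\g A$ and $B/\g$ are real on $\ell_1$ and $\ell_2$, near $P_+$ and
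then everywhere by analyticity. By the Cauchy-Riemann equations their real
parts have zero normal derivative on these sides. So does $|\g|$, because
$\theta$ is constant there. As
$F=2D^{-1}\big(\g A+|\g|^2B/\g\big)$, this proves (1).

Second, near $P_+$ the function $\bar A-B$ is multiplied by $\e^{-2}\neq1$
under $\lambda^2$. By \eqref{symY} the same is true of $Y$. The two
functions differ by a constant, so they are equal. In particular
\begin{equation}\label{closing}
\overline{A(Q_0)}=B(Q_0).
\end{equation}

We now compute on $\ell_3$, where a prime denotes $d/dx$. On this side
$\eta=i\,dh$, with $h=-\arctan y$. Therefore
$$(e^{i\alpha}A)'=ie^{-x}h',\qquad (e^{-i\alpha}B)'=ie^{x}h' .$$
The real parts of $e^{i\alpha}A$ and $e^{-i\alpha}B$ are thus constant,
and by \eqref{closing} they are equal. So we can write
$$e^{i\alpha}A=c+ia,\qquad e^{-i\alpha}B=c+ib,\qquad
a'=e^{-x}h',\qquad b'=e^xh',$$
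with $c$ a real constant and $a,b$ real functions. We have
$F=(e^{i\theta}A+e^{-i\theta}B)\sech x$, with $A_\theta=iA_x$ and
$B_\theta=iB_x$. It follows that on $\ell_3$
\begin{equation}\label{trace}
v=2c\sech x,\qquad v_\theta=(b-a)\sech x-2h' .
\end{equation}
Since $(b-a)'=2h'\sinh x$ and $(a+b)'=2h'\cosh x$, the function
$$J=(b-a)\tanh x-(a+b)=-(1+\tanh x)\,a-(1-\tanh x)\,b$$
satisfies $J'=v_\theta\sech x$. As $x\to-\infty$ it tends to $-2b(Q_0)$.
As $x\to+\infty$ it tends to $-2a(P_\infty)$, because $A$ is holomorphic
at $P_\infty$ and $B/\g^2$ vanishes there. By \eqref{green} and (1),
$$I_T(v)=\int_{-\infty}^{+\infty}v\,v_\theta\,dx
=4c\,\big(b(Q_0)-a(P_\infty)\big).$$

Now $A$ is real on $\ell_2$, and $B\in e^{i\pi/n}\R$ on $\ell_1$. Hence
$$c+ia(P_\infty)\in e^{i\alpha}\R,\qquad
c+ib(Q_0)\in e^{i(\pi/n-\alpha)}\R .$$
By \eqref{alpha} these two lines coincide. So
$a(P_\infty)=c\tan\alpha=b(Q_0)$, which proves (2).

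Finally, \eqref{trace} gives $(v_\theta\cosh x)'=-2h''\cosh x$. If
$v_\theta$ vanished on $\ell_3$, then $h$ would be an affine function of
$x\in\R$. But $h$ is bounded and not constant. This proves (3).
\end{proof}

\begin{proposition}\label{lowerbound}
$\Ind(G)\geqslant2n+1$.
\end{proposition}

\begin{proof}
We regard a smooth function $f$ on $T$ as a function of $z$ in the first
quadrant, and define on $\Sigma$
$$\tilde f=f\big(|\re z|+i\,|\im z|\big).$$
This function is continuous and has weight $0$. It is smooth on each of
the $4n$ triangles $\lambda^jT$, $\lambda^j\kappa T$, which tile $\Sigma$.
So $\tilde f\in H^1(\Sigma)$ and $I(\tilde f)=4nI_T(f)$.

Since $\psi$ vanishes on $\ell_3$, the function
$\operatorname{sign}(\re z)\,\tilde\psi$ is continuous too. It has weight
$n$, and $I$ is negative on it by \eqref{psi}.

Next, let $v$ be given by Lemma \ref{triangle}. By \eqref{green},
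$I_T(\psi,v)=0$, because $\psi$ vanishes on $\ell_3$ and $*dv$ vanishes on
the other two sides. By \eqref{green} and property (3), there is a smooth
real function $f$ on $T$ with $I_T(f,v)<0$. The Gram matrix of $I_T$ on
the pair $\psi,\ v+\delta f$ has first entry $I_T(\psi)<0$. As
$I_T(v)=0$, its determinant is
$$2\delta\,I_T(\psi)\,I_T(f,v)+O(\delta^2),$$
which is positive for small $\delta>0$. The matrix is then negative
definite. Extending the pair to $\Sigma$, we get a two dimensional space
of weight $0$ on which $I$ is negative definite.

Lemma \ref{wedges} provides one negative direction in each of the other
$2n-2$ weights. Different weights are orthogonal for $I$, so
$\Ind(G)\geqslant1+2+(2n-2)$.
\end{proof}

\section{The index, the nullity and the non degeneracy of $M_g$}

\begin{proof}[Proof of Theorems \ref{index} and \ref{nullity}]
By Proposition \ref{lowerbound} and Lemma \ref{rotation},
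$$\Ind(G)\geqslant2n+1,\qquad\Nul(G)\geqslant4 .$$
By Proposition \ref{upperbound} the sum of the two numbers is at most
$2n+5$. Both inequalities are therefore equalities, and $2n+1=2g+3$. The
four independent functions $G_1,G_2,G_3,\phi$ span the space of bounded
Jacobi functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nondeg}]
A properly embedded minimal surface of finite total curvature with $r$
horizontal ends is non degenerate in the sense of \cite{PR} if its Jacobi
functions of at most logarithmic growth form a space of dimension $r+3$.
Here $r=3$. These functions are the distributional solutions on $\Sigma$
of
$$d{*du}+2u\,d\sigma
=c_+\delta_{P_+}+c_-\delta_{P_-}+c_\infty\delta_{P_\infty},$$
where $c_\pm,c_\infty$ are constants. By the Fredholm alternative, a
solution exists exactly when the right side annihilates
$G_1,G_2,G_3,\phi$. At the three ends $G_1,G_2,\phi$ vanish and
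$G_3=\pm1$, so this is one linear condition on the three constants. The
dimension is thus $4+2=r+3$.
\end{proof}

\end{document}
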